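\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\La}{\Lambda}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\iso}{\xrightarrow{\;\sim\;}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}

\title{A short proof of the formal invariance of the monodromy filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fargues proved that a stalk of the nearby cycles of a perverse sheaf, filtered by the perverse monodromy filtration, is determined by the completed local ring and the sheaf induced on its generic fibre. We give a proof that uses no perverse t-structure on the completion. Two schemes with the same completion have a cofinal system of common smooth neighbourhoods. This forces the negative Ext groups between their perverse sheaves to vanish on the completion, and a morphism that commutes with monodromy is then filtered in a unique way.
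\end{abstract}

\maketitle

\section{Notation and statement of the theorem}

Throughout, $\OO$ is an excellent henselian discrete valuation ring with uniformiser $\pi$, and $\ell$ is a prime invertible in $\OO$. The scheme $S=\Spec\OO$ has generic point $\eta$ and closed point $s$. Choose a separable closure $\bar\eta$ of $\eta$, and write $\bar S$ for the normalisation of $S$ in $\bar\eta$ and $\bar s$ for its closed point. For any $S$-scheme $Z$ the nearby cycles are
$$
\Psi_Z\F=\bar i^*R\bar j_*(\F|_{Z_{\bar\eta}}),\qquad
Z_{\bar\eta}\xrightarrow{\;\bar j\;}Z_{\bar S}\xleftarrow{\;\bar i\;}Z_{\bar s}.
$$

A \emph{triple} $(X,\F,x)$ consists of an $S$-scheme $X$ of finite type, a perverse $\Qlb$-sheaf $\F$ on $X_\eta$, and a closed geometric point $x$ of $X_{\bar s}$. The complex $P=\Psi_X\F$ is perverse \cite[4.5]{Ill2}, and the inertia group acts on it. Fix an element $T$ of inertia whose image generates $\mathbb{Z}_\ell(1)$. Let $N$ be the logarithm of the unipotent part of $T$ in the finite-dimensional algebra $\End(P)$. When $T^n$ is unipotent, this is the usual operator $\frac1n\log T^n$. The \emph{monodromy filtration} is the unique finite increasing filtration $M$ of the perverse sheaf $P$ such that
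$$
N(M_aP)\subset M_{a-2}P\quad(a\in\mathbb{Z}),\qquad N^a:\Gr_aP\iso\Gr_{-a}P\quad(a\geq0);
$$
see \cite[1.6.1]{Del}. It determines an object $K(\F)$ of the filtered derived category of $X_{\bar s}$ (section \ref{real}). The stalk $K(\F)_x$ lies in the filtered derived category $\D^bF(\Qlb)$ of vector spaces.

A \emph{formal isomorphism} between triples $(X,\F,x)$ and $(X',\F',x')$ is a pair $(f,\varphi)$. Here
$$
f:\widehat\OO_{X,x}\iso\widehat\OO_{X',x'}
$$
is an isomorphism of $\OO$-algebras respecting the geometric points, and $\varphi$ is an isomorphism between the resulting inverse images of $\F$ and $\F'$ on $\Spec\widehat\OO_{X,x}[\frac1\pi]$. We complete the ordinary local rings. The version with completed strict henselisations follows on replacing $S$ by its strict henselisation.

Without the filtration, the following result is classical.

\begin{theo}[Berkovich {\cite[3.1]{Ber}}, Fujiwara {\cite[7.1.7]{Fuj}}, Huber {\cite[3.15]{Hub}}]\label{BFH}
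A formal isomorphism gives a natural isomorphism $(\Psi_X\F)_x\iso(\Psi_{X'}\F')_{x'}$.
\end{theo}

We give a new proof of its filtered form, on which Boyer's work \cite{Boy} depends.

\begin{theo}[Fargues {\cite[1.2]{Far}}]\label{main}
A formal isomorphism between $(X,\F,x)$ and $(X',\F',x')$ gives a natural isomorphism
$$
K(\F)_x\iso K(\F')_{x'}\qquad\text{in }\D^bF(\Qlb).
$$
\end{theo}

Naturality is spelled out in Theorem \ref{precise} and Remark \ref{natural}.

Fargues constructs the monodromy filtration on the completion itself. For this he extends Gabber's t-structure \cite{Gab} to $\ell$-adic coefficients in two ways and compares them. He then proves that completion is t-exact, by computing costalks and estimating dimensions along a Popescu approximation. Gabber's finiteness and duality theorems \cite{ILO} have since provided $\ell$-adic perverse sheaves on excellent schemes (see \cite[\S2.2]{Mor}), and Murayama \cite[\S3]{Mur} has extended the t-exactness theorem to regular morphisms.

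The proof below needs none of these results. It compares the two filtered complexes directly, in two steps.
\begin{itemize}
\item If there is no $\mathrm{Ext}^{-1}$ between the graded pieces, a morphism that commutes with $N$ lifts uniquely to the filtered derived category (Proposition \ref{rigid}).
\item The completion is a limit of schemes that are smooth over $X$ and $X'$ \emph{at the same time}, with equal relative dimensions (Lemma \ref{common}). On these schemes all the graded pieces are perverse up to one and the same shift, so the negative Ext groups vanish (Theorem \ref{key}).
\end{itemize}
Perverse sheaves thus occur only on schemes of finite type over a field. Apart from the standard formalism of \cite{SGA4,BBD,Eke}, the one substantial input is Popescu's theorem. Theorem \ref{BFH} is reproved on the way.

The idea of combining Popescu's theorem with smooth pullback of perverse sheaves comes from \cite[\S6]{Far}. Lemma \ref{common} is a variant of Artin's theorem on common étale neighbourhoods \cite[2.6]{Art}. Proposition \ref{rigid} is modelled on the fact that the kernel of a nilpotent operator has monodromy weights $\leq0$ \cite[1.6]{Del}, applied to a space of morphisms. Lemmas \ref{degree}, \ref{levels}, \ref{realise} and \ref{bc} are standard, and we include their proofs.

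\section{Filtered derived categories and monodromy}

Let $E$ be a finite extension of $\mathbb{Q}_\ell$, with ring of integers $\La$ and uniformiser $\varpi$. Let $\A$ be a $\La$-linear abelian category with enough injectives. We write
$$
\D=\D^+(\A)\otimes E,\qquad \D F=\D^+F(\A)\otimes E
$$
for the derived and filtered derived categories (\cite[V.1]{Ill1}, \cite[3.1]{BBD}), with their Hom groups tensored by $E$. Filtrations are finite, increasing and denoted by $M$. An object of $\D F$ and its image in $\D$ have the same name.

For $K,K'\in\D F$ and $r\in\mathbb{Z}$, put
$$
H_r=\Hom_{\D F}(K,K'\{r\}),\qquad\text{where } M_a(K'\{r\})=M_{a+r}K'.
$$
We call $u\in H_r$ a morphism \emph{of degree} $r$. It induces morphisms $u_a:\Gr_aK\to\Gr_{a+r}K'$ in $\D$. Degrees add under composition.

\begin{lemm}\label{degree}
Suppose that
\begin{equation}\label{orth}
\Hom_\D(\Gr_aK,\Gr_bK'[-1])=0\qquad\text{for all }a,b.
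\end{equation}
Then $H_r\to\Hom_\D(K,K')$ is injective for all $r$ and bijective for $r\gg0$, and
$$
H_{r-1}=\{u\in H_r\mid u_a=0\text{ for all }a\}.
$$
\end{lemm}

\begin{proof}
Represent $K'$ by a bounded below filtered complex whose graded pieces have injective terms. In $C=\Hom^\bullet(K,K')$, let $C_r$ be the subcomplex of maps sending $M_aK$ into $M_{a+r}K'$ for all $a$. Then $H_r=H^0(C_r)\otimes E$ and $\Hom_\D(K,K')=H^0(C)\otimes E$ \cite[3.1.3]{BBD}, and $C_r=C$ for $r\gg0$. By injectivity, the filtration of $K'$ splits termwise and
$$
C_r/C_{r-1}=\bigoplus_a\Hom^\bullet(\Gr_aK,\Gr_{a+r}K').
$$
By \eqref{orth}, the cohomology sequence of $C_{r-1}\subset C_r$ gives an exact sequence
$$
0\to H_{r-1}\to H_r\to\bigoplus_a\Hom_\D(\Gr_aK,\Gr_{a+r}K').
$$
All the assertions follow.
\end{proof}

\begin{defi}
A \emph{Lefschetz complex} is an object $K\in\D F$ with an endomorphism $N$ of degree $-2$ such that $N^a:\Gr_aK\to\Gr_{-a}K$ is an isomorphism in $\D$ for all $a\geq0$.
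\end{defi}

\begin{prop}\label{rigid}
Let $(K,N)$ and $(K',N')$ be Lefschetz complexes satisfying \eqref{orth}. Every morphism $u:K\to K'$ in $\D$ with $uN=N'u$ has a unique lift to $\D F$.
\end{prop}

\begin{proof}
By Lemma \ref{degree} the $H_r$ are subgroups of $\Hom_\D(K,K')$, and we must show that $u\in H_0$. Suppose not, and let $r>0$ be minimal with $u\in H_r$. Then the $u_a:\Gr_aK\to\Gr_{a+r}K'$ are not all zero. The relation $uN=N'u$ holds in $H_{r-2}$, so $u_{a-2}N=N'u_a$ for all $a$.

Choose $a$ with $u_a\neq0$ and $|a|$ maximal. We may take $a\geq0$. Indeed, if $a<0$ then $N^{-a}:\Gr_{-a}K\to\Gr_aK$ is invertible and $u_aN^{-a}=(N')^{-a}u_{-a}$, so $u_{-a}\neq0$ as well. Now $(N')^{a+r}:\Gr_{a+r}K'\to\Gr_{-a-r}K'$ is invertible, so
$$
0\neq(N')^{a+r}u_a=u_{-a-2r}N^{a+r}.
$$
Hence $u_{-a-2r}\neq0$, which contradicts the maximality of $|a|$.
\end{proof}

\section{$\ell$-adic coefficients and filtered perverse sheaves}

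\subsection{Inverse systems}\label{adic}

The data of Theorem \ref{main} are defined over some $E$. We fix such a field and extend scalars to $\Qlb$ at the end.

Put $\La_n=\La/\varpi^n$. For a scheme $Z$, let $\A(Z)$ be the category of all inverse systems $(L_n)_{n\geq1}$, where $L_n$ is an étale sheaf of $\La_n$-modules on $Z$. The preceding section gives categories $\D(Z)$ and $\D F(Z)$. Inverse images are exact, and both inverse images and derived direct images are computed level by level. The stalk of a filtered complex $K$ at a geometric point $z$ is $(R\varprojlim z^*K)\otimes_\La\Qlb$.

Let $Z$ be of finite type over a field in which $\ell$ is invertible. Following Ekedahl \cite{Eke}, $\D^b_c(Z,\La)$ is the full subcategory of $\D^+(\A(Z))$ given by the conditions
$$
L_1\in\D^b_c(Z,\La_1),\qquad L_{n+1}\otimes^{\mathbb{L}}_{\La_{n+1}}\La_n\iso L_n.
$$
Thus $\D^b_c(Z,E)$ is a full subcategory of $\D(Z)$. As in \cite[\S7.1]{Far}, the isomorphism $\varphi$ of section 1 is taken in $\D(\Spec\widehat\OO_{X,x}[\frac1\pi])$.

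Perverse $\La$-sheaves on such a $Z$ are noetherian (\cite[4.0(b)]{BBD}; see also \cite[\S2]{Jut}). Dividing by torsion, we can therefore represent any perverse $E$-sheaf by a perverse $\La$-sheaf $Q$ on which $\varpi$ is a monomorphism. \emph{Each level $Q_n$ is then perverse}, being the cone of the monomorphism $\varpi^n$.

\begin{lemm}\label{levels}
Let $Z$ be any scheme and $L,L'\in\D^+(\A(Z))$. Suppose that $\Hom_{\La_m}(L_m,L'_n[q])=0$ for all $m\geq n$ and $q<0$. Then $\Hom(L,L'[q])=0$ for all $q<0$.
\end{lemm}

\begin{proof}
The exact functor $L\mapsto L_n$ has an exact right adjoint $e_n$: the system $e_nG$ equals $G$ at levels $\geq n$ and $0$ at lower levels. There is an exact sequence of complexes
$$
0\to L'\to\prod_ne_nL'_n\to\prod_ne_{n+1}L'_n\to0.
$$
At level $m$ the last map is $(c_n)_{n\leq m}\mapsto(c_n-\bar c_{n+1})_{n<m}$, where the bar denotes the transition map. The products are finite at each level, so they are also products in the derived category. We obtain an exact sequence
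$$
\prod_n\Hom_{\La_{n+1}}(L_{n+1},L'_n[q-1])\to\Hom(L,L'[q])\to\prod_n\Hom_{\La_n}(L_n,L'_n[q]),
$$
whose outer terms vanish for $q<0$.
\end{proof}

\subsection{The filtered complex $K(\F)$}\label{real}

Let $Z$ again be of finite type over a field in which $\ell$ is invertible, and let $Q$ be a perverse $E$-sheaf on $Z$ with a finite filtration $M$. A \emph{realisation} of $(Q,M)$ is an object $K\in\D F(Z)$ with an isomorphism $K\simeq Q$ in $\D(Z)$ that identifies each $M_aK\to K$ with the inclusion $M_aQ\to Q$. The triangles $M_{a-1}K\to M_aK\to\Gr_aK$ then identify $\Gr_aK$ with $\Gr_aQ$.

\begin{lemm}[compare {\cite[3.1]{Far}}]\label{realise}
Realisations exist. If $K,K'$ realise $Q,Q'$, then a morphism $v:Q\to Q'$ with $v(M_aQ)\subset M_{a+r}Q'$ for all $a$ lifts uniquely to a morphism $K\to K'$ of degree $r$. The graded components of the lift are the maps induced by $v$.
\end{lemm}

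\begin{proof}
Multiplying the arrows of the finite chain $\dots\to M_aQ\to M_{a+1}Q\to\cdots$ by powers of $\varpi$ does not change its isomorphism class in $\D(Z)$. So we may represent them by chain maps between bounded below complexes of injectives. The iterated mapping cylinder is a realisation.

Condition \eqref{orth} holds for $K,K'$, because their graded pieces are perverse. By Lemma \ref{degree}, $v\in H_t$ for some $t\geq r$. Since $M_aK\to\Gr_aK$ is an epimorphism and $M_{a+t}K'\to K'$ is a monomorphism of perverse sheaves, $v_a$ is the map $\Gr_aQ\to\Gr_{a+t}Q'$ induced by $v$. If $t>r$ these maps vanish, so $v\in H_{t-1}$. By descending induction, $v\in H_r$.
\end{proof}

Taking $v=\mathrm{id}$ shows that a realisation is unique up to a unique isomorphism. By definition, $K(\F)$ is the realisation of $\Psi_X\F$ with its monodromy filtration. Taking $v=N$ and $r=-2$ shows that \emph{$K(\F)$ is a Lefschetz complex}. So is any inverse image of it, since inverse images commute with $\Gr_a$.

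\section{The key theorem}\label{keysec}

Let $(X,x)$, $(X',x')$ and $f$ be as in section 1. Use $f$ to identify the two completed local rings with a single ring $A$, and put $Y=\Spec A$. We have $S$-morphisms
$$
X\xleftarrow{\;g\;}Y\xrightarrow{\;g'\;}X'.
$$
A morphism and its base changes will be denoted by the same letter. Passing to open neighbourhoods, we assume that $X=\Spec R$ and $X'=\Spec R'$.

\begin{theo}\label{key}
Let $Q$ and $Q'$ be perverse $E$-sheaves on $X_{\bar s}$ and $X'_{\bar s}$. Then
$$
\Hom_{\D(Y_{\bar s})}(g^*Q,g'^*Q'[q])=0\qquad\text{for all }q<0.
$$
\end{theo}

We use Popescu's theorem (\cite{Pop}, \cite[Theorem 1.1]{Swa}): \emph{if $R\to A$ is a regular homomorphism of noetherian rings, then $A$ is a filtered colimit of smooth $R$-algebras.}

\begin{lemm}\label{common}
As a scheme over $X\times_SX'$, $Y$ is a cofiltered limit of affine schemes $W_i$ whose two projections $h_i:W_i\to X$ and $h'_i:W_i\to X'$ are smooth of the same pure relative dimension $d_i$.
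\end{lemm}

\begin{proof}
The ring $R$ is excellent, so $R\to A$ is regular, and $A=\varinjlim B_i$ with $B_i$ smooth over $R$. The $\OO$-algebra $R'$ is finitely presented. After passing to a cofinal set of indices, $R'\to A$ therefore factors compatibly through the $B_i$.

Let $w_i\in\Spec B_i$ be the image of the closed point of $Y$, and let $C$ be the completed local ring at $w_i$. Completing $R\to B_i$, $R'\to B_i$ and $B_i\to A$ gives local homomorphisms
$$
\alpha,\alpha':A\to C,\qquad\rho:C\to A,\qquad\rho\alpha=\rho\alpha'=\mathrm{id}.
$$
In particular $\alpha$ and $\alpha'$ are isomorphisms on residue fields. At a point with trivial residue extension, a morphism of finite type between noetherian schemes is smooth of relative dimension $d$ if and only if the completed local ring is a power series algebra in $d$ variables over that of the base \cite[17.5.3]{EGA}.

Thus $C=A[[t_1,\dots,t_d]]$ by means of $\alpha$. Replacing $t_k$ by $t_k-\alpha\rho(t_k)$, we may assume that $\ker\rho$ is the ideal $J=(t_1,\dots,t_d)$. Then $\alpha'\equiv\alpha\pmod J$. The ring endomorphism
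$$
\sum_\nu\alpha(a_\nu)t^\nu\longmapsto\sum_\nu\alpha'(a_\nu)t^\nu
$$
of $C$ is the identity on every $J^n/J^{n+1}$, so it is an automorphism. Hence $C=A[[t_1,\dots,t_d]]$ by means of $\alpha'$ too, and $\Spec B_i\to X'$ is smooth at $w_i$ of the same relative dimension $d$.

Finally, take as the new system all affine open neighbourhoods of the $w_i$ on which both projections are smooth of pure relative dimension. This system is cofiltered. Its limit is $\Spec\varinjlim(B_i)_{w_i}$, which is $Y$ because $A$ is local.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Choose representatives of $Q$ and $Q'$ with perverse levels (section \ref{adic}). For $m\geq n$, regard $Q_m$ and $Q'_n$ as perverse sheaves of $\La_m$-modules. We have
\begin{equation}\label{limit}
\Hom_{Y_{\bar s},\La_m}(g^*Q_m,g'^*Q'_n[q])=\varinjlim_i\Hom_{W_{i,\bar s},\La_m}(h_i^*Q_m,h_i'^*Q'_n[q]).
\end{equation}
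Indeed, $Q_m$ has a bounded above resolution by sheaves $v_!\La_m$, with $v:V\to X_{\bar s}$ affine and étale \cite[IX 2.7]{SGA4}. For a given $q$ only finitely many terms contribute. For a single term, \eqref{limit} says that étale cohomology commutes with cofiltered limits of affine schemes \cite[VII 5.8]{SGA4}.

If $h$ is smooth of pure relative dimension $d$, then $h^*[d]$ preserves perversity \cite[4.2.4]{BBD}. So $h_i^*Q_m[d_i]$ and $h_i'^*Q'_n[d_i]$ are both perverse on $W_{i,\bar s}$, and every term on the right of \eqref{limit} vanishes for $q<0$. Lemma \ref{levels} finishes the proof.
\end{proof}

\section{Proof of the main theorem}

\subsection{Nearby cycles on the completion}

Keep the notation of section \ref{keysec}, and put $P=\Psi_X\F$ and $P'=\Psi_{X'}\F'$. The next lemma is a case of regular base change \cite[7.1.6]{Fuj}. Its deduction from Popescu's theorem is well known (see \cite[XIV]{ILO}).

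\begin{lemm}\label{bc}
The base change maps $g^*P\to\Psi_Y(g^*\F)$ and $g'^*P'\to\Psi_Y(g'^*\F')$ are Galois equivariant isomorphisms in $\D(Y_{\bar s})$.
\end{lemm}

\begin{proof}
Equivariance is functoriality of the base change map. Invertibility can be checked level by level, where the coefficients are torsion of order invertible on $S$. There $R\bar j_*$ commutes with each smooth base change $W_{i,\bar S}\to X_{\bar S}$ \cite[XVI 1.2]{SGA4}, hence with their limit $Y_{\bar S}\to X_{\bar S}$ \cite[VII 5.11]{SGA4}. The same holds for $X'$.
\end{proof}

Any morphism $\varphi:g^*\F\to g'^*\F'$ in $\D(Y_\eta)$ therefore gives a Galois equivariant morphism
$$
u(\varphi):\ g^*P\simeq\Psi_Y(g^*\F)\xrightarrow{\;\Psi_Y(\varphi)\;}\Psi_Y(g'^*\F')\simeq g'^*P'.
$$

\subsection{Precise statement and proof}

\begin{theo}\label{precise}
The morphism $u(\varphi)$ has a unique lift
$$
\tilde u(\varphi):g^*K(\F)\longrightarrow g'^*K(\F')\qquad\text{in }\D F(Y_{\bar s}).
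$$
We have $\tilde u(\mathrm{id})=\mathrm{id}$, and $\tilde u(\varphi'\varphi)=\tilde u(\varphi')\tilde u(\varphi)$ for three triples with completed local ring $A$. In particular, $\tilde u(\varphi)$ is an isomorphism whenever $\varphi$ is.
\end{theo}

\begin{proof}
By section \ref{real}, $g^*K(\F)$ and $g'^*K(\F')$ are Lefschetz complexes, with graded pieces $g^*\Gr_aP$ and $g'^*\Gr_bP'$. They satisfy \eqref{orth} by Theorem \ref{key}.

In the finite-dimensional algebra $\End(P)\times\End(P')$, the pair $(N,N')$ is the logarithm of the unipotent part of $(T,T)$. So it is a polynomial in $(T,T)$. Since $u(\varphi)$ commutes with $T$, it follows that $u(\varphi)N=N'u(\varphi)$.

Proposition \ref{rigid} now gives the lift and its uniqueness. The two identities hold for $u$, and hence for $\tilde u$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The points $x$ and $x'$ are the images of one geometric point $y$ of $Y_{\bar s}$. The stalk of $\tilde u(\varphi)$ at $y$ is the required isomorphism $K(\F)_x\iso K(\F')_{x'}$.
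\end{proof}

\begin{rema}\label{natural}
Forgetting the filtration gives $u(\varphi)_y$, the base change isomorphism of Theorem \ref{BFH}. By the injectivity in Lemma \ref{degree}, the compatibilities of $u(\varphi)$ pass to $\tilde u(\varphi)$. Thus $\tilde u(\varphi)$ commutes with $N$, with morphisms of sheaves and with enlargement of $E$. It also commutes with every element of $\Gal(\bar\eta|\eta)$ that preserves the two monodromy filtrations. When inertia acts quasi-unipotently, as in \cite{Far}, every element does, because it rescales $N$.

By Theorem \ref{precise}, the stalks attached to the various algebraisations of $(A,g^*\F,y)$ form a transitive system of isomorphic objects. They therefore define one filtered complex that depends only on $(A,g^*\F,y)$ and carries an action of its automorphism group. This is the intrinsic form of the theorem stated in \cite[\S7.3]{Far}.
\end{rema}

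We finish with the complement to the theorem that \cite{Far} provides for use in \cite{Boy}.

\begin{prop}
Let $(X'',\F'',x'')$ be a triple whose completed local ring, with its geometric point, is identified with $B=A[[t_1,\dots,t_n]]$. Suppose that the inverse images of $\F''$ and $\F[n]$ on $\Spec B[\frac1\pi]$ are identified. Then there is a natural isomorphism $K(\F'')_{x''}\simeq K(\F)_x[n]$.
\end{prop}

\begin{proof}
Let $h:\mathbb{A}^n_X\to X$ be the projection. By Theorem \ref{main} we may replace the triple by $(\mathbb{A}^n_X,h^*\F[n],(x,0))$. Its nearby cycles are $h^*P[n]$, by smooth base change. The functor $h^*[n]$ is exact on perverse sheaves, so it preserves the conditions that define the monodromy filtration. Hence $h^*K(\F)[n]$ realises the monodromy filtration of $h^*P[n]$, and it remains to take the stalk at $(x,0)$.
\end{proof}

\end{document}
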